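\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\bY}{\mathbf{Y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\title{A Hopf bifurcation for the stochastic complex Ginzburg-Landau equation on the hyperbolic plane}
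\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weakly coupled cubic complex Ginzburg-Landau equation on the hyperbolic plane, driven by space-time white noise, has an ordered phase. No Gibbs structure and no lower bound on the diffusion are assumed. When the cubic coefficient satisfies $|\arg\nu|\le\pi/3$, we determine the long-time behavior of all homogeneous solutions. Up to a critical value of the linear gain they converge to a single stationary state. Above it a stable rotating state appears, which breaks the phase symmetry and has a time-periodic law. The amplitude of this state vanishes at the critical point with exponent $1/2$, and the critical relaxation is of order $t^{-1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\HH$ be the hyperbolic plane of curvature $-1$. Our subject is the stochastic complex Ginzburg-Landau (SCGL) equation
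\begin{equation}\label{eq:CGL}
\partial_t u=(i+\mu)\Delta u+\e(\lambda u-\nu|u|^2u)+\xi\quad\text{in }(0,\infty)\times\HH,
\end{equation}
with $\mu>0$, $\Re\nu>0$, $\lambda\in\C$ and $\e\in(0,1]$. Here $\xi$ is a complex space-time white noise on $\R\times\HH$. By scaling, \eqref{eq:CGL} is the SCGL with $\e=1$ on the plane of curvature $-1/\e$.

The SCGL is the normal form of an extended noisy medium near the onset of oscillations. A basic question is whether the onset survives the noise as a phase transition, beyond which the infinite system oscillates coherently forever; see \cite{BGH90,RPJ05} for the physical predictions. If $\nu$ is a positive multiple of $i+\mu$, the equation has a Gibbs measure and the question belongs to equilibrium statistical mechanics. For general $\nu$ no formula for a stationary law is known, so reflection positivity and correlation inequalities are not available.

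Rigorous work on the singular SCGL has concentrated on well-posedness. The three-dimensional torus is treated in \cite{HIN17,Hos18}, the two-dimensional torus in \cite{Tre19,Mat20}, and compact surfaces in \cite{RZ25}. Our starting point is the paper of Matsuda \cite{Mat20}, which proves global well-posedness for every $\mu>0$, coming down from infinity and the strong Feller property. These properties lead to unique ergodicity, so a phase transition requires infinite volume. In infinite volume, ergodicity of the reversible $\Phi^4$ dynamics is known at high temperature \cite{BDW25,DHYZ25,Erg26}.

Time-periodic laws have been constructed for mean-field systems \cite{Sch85,LP18,LP21,CTV20}, and for lattice systems built on a Gibbs measure that is already known to be ordered \cite{MS11,JK14}. We know of no earlier proof of an ordered phase for the SCGL outside the Gibbsian case.

We interpret \eqref{eq:CGL} by the method of Da Prato and Debussche \cite{DD03}. Put $a=i+\mu$, let $Z$ be the stationary solution of $\partial_tZ=a\Delta Z+\xi$, and let $Z^{:k,l:}$ be the Wick renormalization of $Z^k\bar Z^l$ (Section \ref{sec:OU}). Then $u=Z+Y$, where $Y$ solves the shifted equation
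\begin{equation}\label{eq:Y}
\begin{gathered}
\partial_tY=a\Delta Y+\e\Psi(Y),\\
\Psi(Y)=\lambda(Y+Z)-\nu\big(|Y|^2Y+2Z|Y|^2+\bar ZY^2+2Z^{:1,1:}Y+Z^{:2,0:}\bar Y+Z^{:2,1:}\big).
\end{gathered}
\end{equation}
The order parameter is $m(t)=\E u(t,x)=\E Y(t,x)$.

\subsection{Statement of the main theorem}
We call a random field on $\HH$ \emph{homogeneous} if it is a measurable function of $\xi$ which commutes with the isometries of $\HH$. Its moments do not depend on the point, and we write $\E X$ and $\|X\|_p=\E[|X|^p]^{1/p}$ without naming one.

Let $\mathcal H$ be the set of homogeneous fields that depend only on the noise before time $0$ and satisfy the regularity conditions of Definition \ref{def:H}. Constants belong to $\mathcal H$. For $X\in\mathcal H$, solve \eqref{eq:Y} with $Y(0)=X$, and let $\Phi_tX$ be $Y(t)$ with the noise shifted back by $t$. By Theorem \ref{thm:gwp} below, $(\Phi_t)_{t\ge0}$ is a semiflow on $\mathcal H$. It commutes with the phase rotations
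\[
(G_\alpha X)(\xi)=e^{i\alpha}X(e^{-i\alpha}\xi),\qquad\alpha\in\R.
\]
Note that $u(t)$ has the law of $Z(0)+\Phi_tX$, and that $Z(0)+G_\alpha X$ has the law of $e^{i\alpha}(Z(0)+X)$. Throughout the paper $\theta=1/16$.

\begin{theorem}\label{thm:main}
Let $\mu>0$, $\Re\nu>0$, $|\arg\nu|\le\pi/3$ and $\Lambda\ge1$, and let $\e>0$ be sufficiently small in terms of $\mu,\nu,\Lambda$. For each value of $\Im\lambda\in[-\Lambda,\Lambda]$ there is a real number $\lambda_c=O(\e^\theta)$ such that the following holds whenever $|\Re\lambda|\le\Lambda$.
\begin{enumerate}[(i)]
\item There is $X_\circ\in\mathcal H$ with $\Phi_tX_\circ=G_\alpha X_\circ=X_\circ$ for all $t$ and $\alpha$. If $\Re\lambda\le\lambda_c$, then $\|\Phi_tX-X_\circ\|_2\to0$ for every $X\in\mathcal H$.
\item If $\Re\lambda>\lambda_c$, there are $X_*\in\mathcal H$ and $\omega\in\R$ such that $\Phi_tX_*=G_{\omega t}X_*$ for all $t\ge0$, and
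\[
|\E X_*|^2=(1+O(\e^\theta))\frac{\Re\lambda-\lambda_c}{\Re\nu},\qquad
\omega=\e\big(\Im\lambda-|\E X_*|^2\Im\nu+O(\e^\theta)\big).
\]
For every $X\in\mathcal H$, either $\|\Phi_tX-X_\circ\|_2\to0$, or $\|\Phi_tX-G_{\alpha+\omega t}X_*\|_2\to0$ exponentially fast for some $\alpha$. The second alternative holds for every constant $X=z$ with $0<|z|\le\Lambda$.
\item Let $X=z$ with $0<|z|\le\Lambda$. If $\Re\lambda<\lambda_c$, then
\[
\lim_{t\to\infty}t^{-1}\log|m(t)|=-(1+O(\e^\theta))\,\e\,(\lambda_c-\Re\lambda).
\]
If $\Re\lambda=\lambda_c$, then $|m(t)|^2=(1+O(\e^\theta))(2\e t\Re\nu)^{-1}$ for all large $t$.
\end{enumerate}
The implied constants depend only on $\mu$, $\nu$ and $\Lambda$.
\end{theorem}

The errors in the amplitude and in the decay rates are relative, so the exponents are exact at fixed $\e$. When $\omega\ne0$, part (ii) gives a nonconstant periodic orbit of laws for a local autonomous equation with nondegenerate noise.

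The proof has three ingredients. The first is a spectral gap. A homogeneous field is a factor of white noise, and on a nonamenable space a centered factor cannot vary slowly. This is known for graphs \cite{LN11,BSV15}, and Lemma \ref{lem:gap} is the version we need. The mean is therefore the only slow variable, as in reaction-diffusion systems with large diffusion \cite{CHS78} or the slow-fast mean-field systems of \cite{LP18,LP21}.

The second is an $L^2$ contraction estimate which is uniform in the state. Renormalization destroys the monotonicity of the cubic term. As in Nelson's argument \cite{Nel66}, the loss is only the logarithm of a local norm of the noise, and we absorb it in a random weight. The idea of combining coming down from infinity with the independence of fresh noise to control the linearized equation is due to \cite{KT22,DHYZ25}.

The third ingredient addresses the main difficulty. To resolve the critical point we need three derivatives of the reduced dynamics, and hence $L^p$ bounds on the linearized flow for large $p$. As in \cite{Hos18,Mat20}, energy estimates reach only $p<2(1+\mu^2+\mu\sqrt{1+\mu^2})$. On $\HH$ the restriction reflects a real instability. In the half-plane model, the bounded function $(\Im z)^{i\tau}$ grows under $e^{ta\Delta}$ at the rate $\tau-\mu\tau^2$. We obtain the $L^p$ bounds instead from the Clark-Ocone formula, which requires only the $L^2$ contraction.

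\subsection{Results for general coefficients}
Two further results need no condition on $\arg\nu$. We call a function $Y_0$ \emph{admissible} if $|Y_0(x)|^3+\|Y_0\|_{7/4,x}\le C(1+|x|)^2$ for some $C$; see Subsection \ref{subsec:notation} for the notation.

\begin{theorem}\label{thm:gwp}
Let $\mu>0$, $\Re\nu>0$, $\lambda\in\C$ and $\e\in(0,1]$. Almost surely, for every admissible $Y_0$, equation \eqref{eq:Y} has exactly one distributional solution $Y\in C([0,\infty);C^1_{\rm loc}(\HH))$ with $Y(0)=Y_0$. Moreover $Y(t)$ is admissible for all $t$.
\end{theorem}

\begin{theorem}\label{thm:order}
Let $\mu>0$, $\Re\nu>0$, $\Re\lambda>0$ and $z\in\C\setminus\{0\}$. Put $\rho_0=\Re\lambda/\Re\nu$ and $\omega_0=\Im\lambda-\rho_0\Im\nu$. For small $\e$, the solution with $Y(0)=z$ satisfies $m(t)\neq0$ and $\|Y(t)-m(t)\|_2\le C\e$ for all $t$, and
\[
\limsup_{t\to\infty}\Big(\big||m(t)|^2-\rho_0\big|+\Big|\frac{\arg m(t)}{\e t}-\omega_0\Big|\Big)\le C\e^{1/2},
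\]
where $\arg m(t)$ is chosen continuously.
\end{theorem}

\begin{remark}
The phase transition is proved only at weak coupling and for homogeneous data. For $|\arg\nu|>\pi/3$ we obtain order, and persistent rotation if $\omega_0\ne0$, but not exact periodicity. Negative curvature is used in an essential way, and we prove nothing about the corresponding problem on $\R^d$.
\end{remark}

\subsection{Outline}
Section \ref{sec:OU} constructs the Wick powers and proves the spectral gap. Section \ref{sec:sol} proves a local a priori bound and Theorem \ref{thm:gwp}. Section \ref{sec:energy} proves Theorem \ref{thm:order} by an energy estimate. Section \ref{sec:lin} treats the linearized equation. Section \ref{sec:hopf} reduces the dynamics to a map of the plane, and Theorem \ref{thm:main} is proved at its end. Appendix \ref{sec:app} lists the standard local estimates that we use.

\subsection{Notations}\label{subsec:notation}
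\begin{enumerate}[(i)]
\item We fix $o\in\HH$, write $|x|=d(o,x)$, and denote geodesic balls by $B(x,r)$. The pairing $\langle f,g\rangle=\int_\HH fg$ is bilinear.
\item We set $\kappa=1/4$. For $x\in\HH$, identify $\HH$ with the Poincar\'e disc centered at $x$, and put $\|f\|_{\alpha,x}=\|\zeta f\|_{\mathcal C^\alpha(\R^2)}$. Here $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ carries an $O(2)$-invariant norm, and $\zeta$ is a fixed radial cutoff, equal to $1$ on $B(x,1)$ and supported in $B(x,2)$. We also put $[f]_x=\|f\|_{C^1(B(x,2))}$.
\item $\net$ is a maximal $\frac12$-separated subset of $\HH$. We fix real $\psi_x\in C_c^\infty(B(x,1))$, $x\in\net$, with uniformly bounded gradients and $\sum\psi_x^2=1$. Balls of radius $r$ have area $O(e^r)$. So, for a homogeneous $X\ge0$, bounding a supremum by a sum gives
\begin{equation}\label{eq:sup}
\Big\|\sup_{x\in\net}e^{-\beta|x|}X(x)\Big\|_p\le C_{p,\beta}\|X\|_p\qquad\text{if }p\beta>1.
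\end{equation}
\item $\F_t$ is generated by the noise up to time $t$.
\item Constants $C,c>0$, and those implied by $\lesssim$ and $O$, may depend on $\mu$, $\nu$, $\Lambda$ and the order of a moment, but not on $\e$. We always assume $|\lambda|\le2\Lambda$.
\end{enumerate}

\section{Ornstein-Uhlenbeck processes and homogeneous fields}\label{sec:OU}
\subsection{Wick powers}
For $s\in[-\infty,\infty)$ and $t\ge s$, put $Z_s(t)=\int_s^te^{(t-r)a\Delta}\xi(dr)$ and $Z_{s,\delta}=e^{\delta\Delta}Z_s$. We set $Z=Z_{-\infty}$. The heat kernel of $\HH$ satisfies
\begin{equation}\label{eq:heat}
|p_z(x,x')|\lesssim|z|^{-1}\exp\big(-c|z|-c\,d(x,x')^2/|z|\big),\qquad|\arg z|\le\arg a;
\end{equation}
see \cite[Sections 3.4 and 5.7]{Dav89}. The variance of $Z_{s,\delta}(t,x)$ is $c_\delta(t-s)$, where
\[
c_\delta(\tau)=\int_0^\tau p_{2\delta+2\mu r}(o,o)\,dr\lesssim\log(2/\delta),\qquad\delta\in(0,1].
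\]
Let $Z_{s,\delta}^{:k,l:}=H_{k,l}(Z_{s,\delta},c_\delta(t-s))$, where $H_{k,l}$ is the complex Hermite polynomial. For example $H_{2,0}=z^2$, $H_{1,1}=|z|^2-c$ and $H_{2,1}=|z|^2z-2cz$.

\begin{proposition}\label{prop:wick}
There is $\theta_0>0$ such that, for $1\le k+l\le3$, the limit $Z_s^{:k,l:}=\lim_{\delta\to0}Z_{s,\delta}^{:k,l:}$ exists and satisfies
\[
\Big\|\sup_{t\in I}\Big(\|Z_s^{:k,l:}(t)\|_{-\kappa,x}+\delta^{-2\theta_0}\|Z_s^{:k,l:}(t)-Z_{s,\delta}^{:k,l:}(t)\|_{-\kappa,x}\Big)\Big\|_p\le Cp^{(k+l)/2}.
\]
The constant is uniform in $p\ge2$, $\delta$, $x$, $s$ and intervals $I\subset[s,\infty)$ of length at most $2$.
\end{proposition}
\begin{proof}
For $t\ge t'$, the covariance of $Z_{s,\delta}(t,x)$ and $Z_{s,\delta'}(t',x')$ is
\[
\mathsf C=\int_0^{t'-s}p_{\delta+\delta'+a(t-t')+2\mu r}(x,x')\,dr,
\]
and that of the Wick powers is $k!\,l!\,\mathsf C^k\bar{\mathsf C}^l$. Let $d=d(x,x')$. By \eqref{eq:heat}, $|\mathsf C|\lesssim\log(2+1/d)$, and $\mathsf C$ is Lipschitz in $(t,t',\delta,\delta')$ with constant $O(d^{-2})$. Hence $\mathsf C^k\bar{\mathsf C}^l$ is $\eta$-H\"older in these variables with constant $O(d^{-3\eta})$, for small $\eta>0$ and $d\le4$. Given these two bounds, the claim follows in the chart at $x$ from hypercontractivity and Kolmogorov's criterion, as in \cite[Section 5]{MW17} or \cite[Section 2]{Mat20}.
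\end{proof}

For finite $s$ we set
\begin{align*}
\tilde K_s(x)&=1+\sum_{k,l}\sup_{t\in[s,s+2]}\ \sup_{\delta\in2^{-\mathbb N}}\Big(\|Z_s^{:k,l:}\|_{-\kappa,x}+\delta^{-\theta_0}\|Z_s^{:k,l:}-Z_{s,\delta}^{:k,l:}\|_{-\kappa,x}\Big),\\
K_s(x)&=\sup_{x'\in\HH}e^{-d(x,x')}\tilde K_s(x').
\end{align*}
The field $K_s\ge1$ is homogeneous and independent of $\F_s$, and $\log K_s$ is $1$-Lipschitz. The norm at a point is controlled by the norms at nearby points of $\net$. Thus Proposition \ref{prop:wick} and \eqref{eq:sup} show that $K_s(x)$ has all moments.

\subsection{A spectral gap}
We use two classical facts. McKean's inequality \cite{McK70} states that
\begin{equation}\label{eq:mckean}
\int_\HH|\nabla f|^2\ge\frac14\int_\HH|f|^2,\qquad f\in H^1(\HH).
\end{equation}
The mass transport principle \cite{BS01} states that $M(B\times\HH)=M(\HH\times B)$ for balls $B$, whenever $M$ is a measure on $\HH\times\HH$ which is invariant under the diagonal action of the isometries and has $M(B\times\HH)<\infty$.

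\begin{lemma}\label{lem:gap}
If $X$ is homogeneous and $\|[X]_o\|_2<\infty$, then $\E|\nabla X|^2\ge\frac14\E|X-\E X|^2$.
\end{lemma}
\begin{proof}
By orthogonality we may assume that $X$ lies in a single Wiener chaos of order $n\ge1$. Let $f(x;\mathbf z)$ be its kernel, where $\mathbf z=((t_j,x_j))_{j\le n}$, normalized so that $\E|X(x)|^2=\int|f(x;\mathbf z)|^2d\mathbf z$. The kernel is invariant when one isometry acts on $x$ and on all the $x_j$. Apply mass transport to the image of $|f|^2dx\,d\mathbf z$ under $(x,\mathbf z)\mapsto(x,x_1)$. This gives
\[
|B|\,\E|X|^2=\int_{\{x_1\in B\}}\int_\HH|f(x;\mathbf z)|^2\,dx\,d\mathbf z.
\]
The same identity holds for $\nabla X$ and $\nabla_xf$. Now apply \eqref{eq:mckean} to $f(\cdot\,;\mathbf z)$.
\end{proof}

We will also use that a homogeneous vector field has mean zero, because its mean is invariant under the rotations about every point.

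\section{Construction of solutions on the hyperbolic plane}\label{sec:sol}
\subsection{A local a priori estimate}
The next lemma is a space-time localized form of coming down from infinity, in the sense of \cite{MoW20}. As in \cite{Mat20}, it starts from an $L^2$ estimate and improves it by smoothing.

\begin{lemma}\label{lem:local}
There is $\eta>0$ with the following property. Let $r\le1$ and $Q=(t-r^2,t]\times B(x,r)$. Write $\|h\|=\sup_{t'\in(t-r^2,t]}\|h(t')\|_{-\kappa,x}$. The functions $Y$ and $v$ below are assumed continuous on $\bar Q$ together with their gradients.
\begin{enumerate}[(i)]
\item Suppose that on $Q$
\begin{equation}\label{eq:general}
\partial_tY=a\Delta Y-\nu|Y|^2Y+\sum_{k+l\le2}h_{kl}Y^k\bar Y^l,
\end{equation}
where $\|h_{kl}\|\le\eta r^{\kappa+k+l-3}$. Then $\|Y(t)\|_{C^\alpha(B(x,r/2))}\lesssim r^{-1-\alpha}$ for $0\le\alpha\le2-\kappa$.
\item Suppose that $\partial_tv=a\Delta v+h_1v+h_2\bar v+F$ on $Q$, where $\|h_1\|+\|h_2\|\le\eta r^{\kappa-2}$. Then
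\[
\|v(t)\|_{C^1(B(x,r/2))}\lesssim r^{-2}\sup_{t'\in(t-r^2,t]}\|v(t')\|_{L^2(B(x,r))}+\|F\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale $Q$ to a unit cylinder and multiply $Y$ by $r$. The rescaled metrics are uniformly smooth, and the rescaled coefficients are $O(\eta)$ in $\mathcal C^{-\kappa}$. By Lemma \ref{lem:besov}-(ii), the sum in \eqref{eq:general} equals $F_0+\div F_1$ with
\[
|F_0|\lesssim\eta(1+|Y|)(1+|Y|+|\nabla Y|),\qquad|F_1|\lesssim\eta(1+|Y|^2).
\]
Below, $\zeta$ denotes cutoffs that vanish near the parabolic boundary. The cylinder shrinks slightly with each estimate.

\emph{STEP 1.} Test the equation with $\zeta^4\bar Y$ and take the real part. For small $\eta$, Young's inequality absorbs every other term into $\mu\int\zeta^4|\nabla Y|^2+\Re\nu\int\zeta^4|Y|^4$, up to an additive constant. Hence $\|\nabla Y\|_{L^2}+\|Y\|_{L^4}\lesssim1$ in space-time.

\emph{STEP 2.} The function $U=\zeta Y$ solves $(\partial_t-a\Delta)U=F_0'+\div F_1'$ with $|F_j'|\lesssim b_j(1+|U|)$, where
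\[
b_0=1+|Y|^2+|\nabla Y|,\qquad b_1=1+|Y|.
\]
By STEP 1, $\|b_0\|_{L^2}+\|b_1\|_{L^4}\lesssim1$. Fix $q\in(2,\infty)$, and cut the time interval into boundedly many consecutive pieces $J_j$ on which these two norms are small. By \eqref{eq:par1} and H\"older's inequality,
\[
\|U\|_{L^q(J_j)}\le C+\tfrac12\|U\|_{L^q(J_j)}+C\sum_{i<j}\|U\|_{L^q(J_i)}.
\]
Thus $\|Y\|_{L^q}\le C_q$ for every $q<\infty$.

\emph{STEP 3.} Now $F_0'$ is bounded in $L^q$ for all $q<2$, and $F_1'$ is bounded in $L^q$ for all $q<\infty$. So \eqref{eq:par2} bounds $\nabla Y$ in $L^{7/2}$. Then $F_0'$ is bounded in $L^3$, and \eqref{eq:par3} bounds $Y$ in $L^\infty_tC^{1/2}$. By Lemma \ref{lem:besov}-(i), $(\partial_t-a\Delta)Y$ is bounded in $L^\infty_t\mathcal C^{-\kappa}$. The Schauder estimate \eqref{eq:par4} gives (i).

For (ii), rescale, and normalize $v$ by linearity so that $\|v\|_{L^2}+\|F\|\le1$. Testing with $\zeta^2\bar v$ bounds $v$ in $L^\infty_tL^2\cap L^2_tH^1\subset L^4$. STEPS 2 and 3 are unchanged.
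\end{proof}

The function $\e^{1/2}Y$, with $Y$ a solution of \eqref{eq:Y}, satisfies \eqref{eq:general}. The coefficient $h_{kl}$ is a combination, with bounded weights, of Wick powers of degree at most $3-k-l$. To use the lemma near time $0$, we set $Y(t)=Y_0$ for $t<0$. Then \eqref{eq:general} holds for $t<0$ with $h_{00}=\e^{1/2}(-a\Delta Y_0+\e\nu|Y_0|^2Y_0)$ and all other coefficients equal to zero.

\subsection{The global well-posedness}
\begin{proof}[Proof of Theorem \ref{thm:gwp}]
We work on a bounded time interval, and in this proof constants may depend on the noise, on $\e$ and on $Y_0$. Proposition \ref{prop:wick} and the Borel-Cantelli lemma give
\[
\|Z^{:k,l:}(t)\|_{-\kappa,x}\le C(1+|x|)^{(k+l)/2}.
\]
So Lemma \ref{lem:local} applies to any solution, at all $t\ge0$, with $r=c(1+|x|)^{-3/4}$. In particular,
\begin{equation}\label{eq:growth}
|Y(t,x)|\le C(1+|x|)^{3/4},\qquad\|Y(t)\|_{C^{1/2}(B(x,2))}\le C(1+|x|)^{9/8}.
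\end{equation}
For fixed $t>0$ the lemma also applies with $r=c(1+|x|)^{-2/3}$, where $c$ does not depend on $Y_0$. Hence $Y(t)$ is admissible.

For existence, cut off and mollify $Y_0$ and the Wick powers. The resulting semilinear equation has a local smooth solution, which stays bounded by Lemma \ref{lem:local} and is therefore global. The local $\mathcal C^{2-\kappa}$ bounds are uniform in the approximation. Together with the equation they give compactness in $C_tC^1_{\rm loc}$, and every limit point solves \eqref{eq:Y}.

The difference of two solutions satisfies $\partial_tw=a\Delta w+h_1w+h_2\bar w$, and \eqref{eq:growth} gives $\|h_j\|_{-\kappa,x}\le C(1+|x|)^{13/8}$. Since $\frac{13}8\cdot\frac87<2$, estimate \eqref{eq:dual3} and the partition of unity yield
\[
|\langle h_1\varphi+h_2\bar\varphi,\bar\varphi\rangle|\le\frac\mu2\int|\nabla\varphi|^2+C\int(1+|x|^2)|\varphi|^2.
\]
For $\varphi=e^{-(1+Mt)(1+|x|^2)}w$ and $t\le1/M$, it follows that
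\[
\frac{d}{dt}\int|\varphi|^2\le(C-2M)\int(1+|x|^2)|\varphi|^2,
\]
with $C$ independent of $M$. We take $M=C$ and iterate, and conclude that $w=0$.
\end{proof}

\begin{definition}\label{def:H}
$\mathcal H$ is the set of $\F_0$-measurable homogeneous fields $X$ which are almost surely admissible and for which $\|X\|_{7/4,o}$ has all moments.
\end{definition}

By uniqueness, the solution started from $X\in\mathcal H$ is adapted and homogeneous. In Lemma \ref{lem:local} we may take $r^{-1}$ polynomial in the local norms of $X$ and of the noise. So $\|Y(t)\|_{7/4,o}$ has all moments, locally uniformly in $t$, and $\Phi_t$ maps $\mathcal H$ into itself.

We also need a bound which involves only recent noise. Put $Y^s=u-Z_s$. The two Wick orderings differ by the constant
\[
\ell(\tau)=\int_\tau^\infty p_{2\mu r}(o,o)\,dr\lesssim\log(2+1/\tau),\qquad\tau=t-s.
\]
Therefore $Y^s$ solves \eqref{eq:Y} for $t>s$, with $Z_s^{:k,l:}$ in place of $Z^{:k,l:}$ and $\lambda+2\nu\ell(\tau)$ in place of $\lambda$. Lemma \ref{lem:local} with $r=c\tau^{1/2}K_s(x)^{-2}$ shows that every solution on $[s,t]$ satisfies
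\begin{equation}\label{eq:cdi}
[Y^s(t)]_x\lesssim\e^{-1/2}\tau^{-1}K_s(x)^4,\qquad0<\tau\le2.
\end{equation}
This remains true if a bounded constant is added to $Y$ at one time in $(s,t]$. Indeed, after we subtract the jump, we have a continuous solution of \eqref{eq:general} with coefficients of the same size.

\section{Persistence of order}\label{sec:energy}
From now on $\e$ is small. For a solution with $Y(0)\in\mathcal H$, put
\[
y=Y-m,\qquad\D=\E\big[|y|^2+|\nabla y|^2+\e|y|^4\big],\qquad f(m)=(\lambda-\nu|m|^2)m.
\]
The mean of the homogeneous distribution $\Psi(Y)$ is a constant, and $\dot m=\e\,\E\Psi(Y)$.

\begin{proposition}\label{prop:energy}
We have
\begin{equation}\label{eq:absorb}
\frac d{dt}\E|Y|^2\le\e\big(C-c\,\E|Y|^4\big).
\end{equation}
For fixed $R$, and with constants depending on $R$, we also have
\begin{equation}\label{eq:energy}
\frac d{dt}\E|y|^2+c\D\le C\e^2,\qquad|\E\Psi(Y)-f(m)|\lesssim\e^{-1/2}(\D^{1/2}+\D)
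\end{equation}
at all times at which $|m|\le2R$.
\end{proposition}
\begin{proof}
Write $\Psi(m+y)=-\nu|y|^2y+\sum_{k+l\le2}h_{kl}y^k\bar y^l$. The norms $\|h_{kl}\|_{-\kappa,o}$ have bounded moments of all orders, and $\E h_{00}=f(m)$.

Take $\psi\in C_c^\infty(B(o,1))$ with $\psi\ge0$ and $\int\psi=1$. Test the equation for $y$ with $\psi\bar y$ and take expectations. The term containing $\dot m$ vanishes because $\E y=0$. The term $\nabla\psi\cdot\bar y\nabla y$ has mean zero because $\bar y\nabla y$ is a homogeneous vector field. We estimate the terms containing $h_{kl}$ by \eqref{eq:dual2}. This gives
\[
\frac12\frac d{dt}\E|y|^2+\mu\E|\nabla y|^2+\e\Re\nu\,\E|y|^4
\lesssim\e\,\E\int_{B(o,1)}\Big(H(|y|+|y|^3)+(1+|y|^2)|\nabla y|\Big),
\]
where $H\ge1$ is a random variable with bounded moments. For any $\eta>0$ we have
\begin{gather*}
H|y|^3\le\eta|y|^4+C_\eta H^3|y|,\qquad\e H^3|y|\le\eta|y|^2+C_\eta\e^2H^6,\\
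\e(1+|y|^2)|\nabla y|\le\eta|\nabla y|^2+C_\eta\e^2(1+|y|^4).
\end{gather*}
Together with Lemma \ref{lem:gap}, these prove the first inequality in \eqref{eq:energy}. The same computation with $Y$ in place of $y$ gives \eqref{eq:absorb}, if we use $H(|Y|+|Y|^3)\le\eta|Y|^4+C_\eta H^4$ instead of the gap.

Finally, \eqref{eq:dual2} and H\"older's inequality give
\[
|\E\Psi(Y)-f(m)|\lesssim(1+\|y\|_2)\big(\|y\|_2+\|\nabla y\|_2+\|y\|_4^2\big),
\]
which implies the second inequality in \eqref{eq:energy}.
\end{proof}

We now fix $R\ge4\Lambda$ such that $R^2\Re\nu\ge16\Lambda$, and such that the right-hand side of \eqref{eq:absorb} is at most $-\e$ whenever $\|Y\|_2\ge R/4$. For a large constant $C_*$, define
\[
\K=\{X\in\mathcal H:\ |\E X|\le R,\ \|X-\E X\|_2\le C_*\e\},\qquad P(X)=\int_0^1\E\Psi(Y(t))\,dt,
\]
where $Y(0)=X$. Thus $\E\Phi_1X=\E X+\e P(X)$. Integrating \eqref{eq:absorb} and \eqref{eq:energy} gives the following.

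\begin{corollary}\label{cor:K}
If $Y(0)=X\in\K$, then $\|y(1)\|_2\le C_*\e$, and
\begin{equation}\label{eq:onestep}
\int_0^1\D\,dt\lesssim\e^2,\qquad\sup_{t\le1}|m(t)-m(0)|\lesssim\e,\qquad|P(X)-f(\E X)|\lesssim\e^{1/2}.
\end{equation}
For every $X\in\mathcal H$ and all large $t$, we have $\Phi_tX\in\K$ and $|m(t)|\le R/4$. If $X=z$ with $|z|\le\Lambda$, this holds for all $t\ge0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Take $\Lambda\ge|\lambda|+|z|$. Corollary \ref{cor:K} bounds $\|y(t)\|_2$ for all $t$ and gives
\[
m(n+1)=m(n)\big(1+\e(\lambda-\nu|m(n)|^2)\big)+O(\e^{3/2}).
\]
So $\rho_n=|m(n)|^2$ satisfies $\rho_{n+1}-\rho_n=2\e\Re\nu\,\rho_n(\rho_0-\rho_n)+O(\e^{3/2})$ for $n\ge1$. For small $\e$, this sequence stays away from $0$ and eventually remains within $O(\e^{1/2})$ of $\rho_0$. From then on, $\arg m$ changes by $\e\omega_0+O(\e^{3/2})$ in each unit of time. Intermediate times are covered by \eqref{eq:onestep}.
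\end{proof}

\section{The linearized equation}\label{sec:lin}
For the rest of the paper we assume $|\arg\nu|\le\pi/3$. This is used only through the inequality
\begin{equation}\label{eq:mono}
\Re\big[\nu\bar w(2|U|^2w+U^2\bar w)\big]\ge(2\Re\nu-|\nu|)|U|^2|w|^2\ge0,\qquad U,w\in\C.
\end{equation}
The derivative of $\e\Psi$ at $Y$ is the real-linear operator
\[
\V w=\e\lambda w-\e\nu\big(2u^{:1,1:}w+u^{:2,0:}\bar w\big),
\]
where $u^{:1,1:}=|Y|^2+2\Re(Z\bar Y)+Z^{:1,1:}$ and $u^{:2,0:}=Y^2+2ZY+Z^{:2,0:}$. We write $\|\V\|_{-\kappa,x}$ for the sum of the norms of its two coefficients.

In this section $J=[s,s']$ with $s'\le s+1$. The operator $\V$ is taken either along a solution on $J$, or averaged over the segment joining two solutions. With the second choice, the difference of the two solutions satisfies $\partial_tw=a\Delta w+\V w$.

\subsection{Monotonicity up to a logarithm}
\begin{lemma}\label{lem:form}
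Put $L(t,x)=\log\frac{3K_s(x)}{\e(t-s)}$. There is $C_1$ such that, for $t\in(s,s']$ and compactly supported $\varphi\in H^1$,
\[
\Re\langle\V\varphi,\bar\varphi\rangle\le C_1\e\int\big(|\nabla\varphi|^2+L|\varphi|^2\big).
\]
\end{lemma}
\begin{proof}
We have $L\ge1$, and $L$ is Lipschitz in $x$. By the partition of unity, we may therefore assume that $\varphi$ is supported in a ball $B(x,1)$. Put $\tau=t-s$ and $U=Y^s+Z_{s,\delta}$. Then
\[
u^{:1,1:}=|U|^2-c_\delta(\tau)-\ell(\tau)+E_1,\qquad u^{:2,0:}=U^2+E_2.
\]
Here $E_1=2\Re\big(\overline{Y^s}(Z_s-Z_{s,\delta})\big)+Z_s^{:1,1:}-Z_{s,\delta}^{:1,1:}$, and $E_2$ is analogous. The bound \eqref{eq:cdi} passes to convex combinations of solutions, and it gives
\[
\|E_j\|_{-\kappa,x}\lesssim\delta^{\theta_0}\e^{-1/2}\tau^{-1}K_s(x)^5.
\]
We can thus choose a random dyadic $\delta$ with $\|E_j\|_{-\kappa,x}\le1$ and $c_\delta(\tau)+\ell(\tau)\lesssim L(t,x)$. The terms containing $U$ are nonpositive by \eqref{eq:mono}. The terms containing $E_j$ are $O(\e\|\varphi\|_{H^1}^2)$ by \eqref{eq:dual1}.
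\end{proof}

We absorb $L$ in the weight $e^\Theta$, where $\Theta(t,x)=C_1\e\int_t^{s+1}L(t',x)\,dt'$. The field $\Theta$ is homogeneous and independent of $\F_s$. It satisfies
\begin{equation}\label{eq:Theta}
|\nabla\Theta|\le C_1\e,\qquad1\le e^\Theta\le(9K_s/\e)^{C_1\e}\le2K_s,\qquad\lim_{\e\to0}\E e^{2\Theta(s,x)}=1.
\end{equation}

\subsection{Contraction estimates}
For $\beta\ge0$, put $|v|_\beta=\|e^{-\beta|x|}v\|_{L^2(\HH)}$ and
\begin{align*}
\mathcal E_\beta(v;J)^2&=\sup_J|v|_\beta^2+\int_J|\nabla v|_\beta^2\,dt,\\
\mathcal S_\beta(F;J)^2&=\sum_{x\in\net}e^{-2\beta|x|}K_s(x)^2\int_J\|F\|_{H^{-1}(B(x,1))}^2\,dt.
\end{align*}

\begin{proposition}\label{prop:lin}
Let $v$ solve $\partial_tv=a\Delta v+\V v+F$ on $J$, with $\mathcal E_M(v;J)<\infty$ for some $M$.
\begin{enumerate}[(i)]
\item For $\beta\in[0,3]$, we have $\mathcal E_\beta(v;J)\lesssim|K_sv(s)|_\beta+\mathcal S_\beta(F;J)$.
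\item There are $\beta_0,\gamma\in(0,1)$, independent of $\e$, with the following property. If $\beta\le\beta_0$, $F=0$ and $v(s)$ is $\F_s$-measurable, then $\E[\mathcal E_\beta(v;J)^2\,|\,\F_s]\lesssim|v(s)|_\beta^2$. If moreover $s'=s+1$, then
\[
\E\big[|v(s+1)|_\beta^2\,\big|\,\F_s\big]\le\gamma^2|v(s)|_\beta^2.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Xi=\Theta-\beta|x|$ and $\varphi=e^\Xi v$. Then
\begin{align*}
\frac12\frac d{dt}\int|\varphi|^2={}&-\Re\Big[a\int(\nabla\varphi-\varphi\nabla\Xi)\cdot(\nabla\bar\varphi+\bar\varphi\nabla\Xi)\Big]\\
&-C_1\e\int L|\varphi|^2+\Re\langle\V\varphi+e^\Xi F,\bar\varphi\rangle.
\end{align*}
Lemma \ref{lem:form}, \eqref{eq:mckean} and Young's inequality give
\begin{equation}\label{eq:weighted}
\frac d{dt}\int|\varphi|^2+\mu\int|\nabla\varphi|^2\le C(\beta+\e)^2\int|\varphi|^2+C\|e^\Xi F\|_{H^{-1}}^2.
\end{equation}
To justify the computation, first subtract $(M+1)(|x|-n)_+$ from $\Xi$. This only changes the constants, and letting $n\to\infty$ shows that the integrals are finite when the data are.

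Part (i) follows from \eqref{eq:Theta} and \eqref{eq:weighted}. If $F=0$ and $\beta+\e$ is small, then \eqref{eq:mckean} and \eqref{eq:weighted} give
\[
|v(s+1)|_\beta^2\le e^{-\mu/8}|e^{\Theta(s)}v(s)|_\beta^2.
\]
Part (ii) follows because $\Theta$ and $K_s$ are independent of $\F_s$.
\end{proof}

The same weight works for homogeneous fields, with Lemma \ref{lem:gap} in place of \eqref{eq:mckean}. We increase $\gamma<1$ if necessary.

\begin{proposition}\label{prop:contract}
Let $Y,Y'$ be the solutions started from $X,X'\in\K$. Then
\begin{gather}
\sup_{t\le1}\|Y(t)-Y'(t)\|_2\le2\|X-X'\|_2,\quad\int_0^1|\E\Psi(Y)-\E\Psi(Y')|\,dt\lesssim\|X-X'\|_2,\label{eq:lip}\\
\|y(1)-y'(1)\|_2\le\gamma\|y(0)-y'(0)\|_2+2|\E X-\E X'|.\label{eq:contract}
\end{gather}
\end{proposition}
\begin{proof}
Put $w=Y-Y'$ and $\varphi=e^\Theta w$. Repeat the previous computation with the test function $\psi^2e^{2\Theta}\bar w$, where $\psi$ is a real cutoff with $\int\psi^2=1$. Apply Lemma \ref{lem:form} to $\psi\varphi$ and take expectations. The term $\nabla\psi^2\cdot e^{2\Theta}\bar w\nabla w$ has mean zero, and we obtain
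\[
\frac d{dt}\E|\varphi|^2+\mu\E|\nabla\varphi|^2\le C\e\,\E|\varphi|^2.
\]
By \eqref{eq:Theta} and independence, this implies, as $\e\to0$,
\begin{equation}\label{eq:hom}
\|w(t)\|_2^2+\frac\mu2\int_s^t\|\nabla w\|_2^2\le(1+o(1))\|w(s)\|_2^2,\qquad0\le s\le t\le1.
\end{equation}
Next, \eqref{eq:dual2} and $\|Y\|_2+\|Y'\|_2\lesssim1$ give
\[
|\E\Psi(Y)-\E\Psi(Y')|\lesssim\big(1+\|Y\|_4^2+\|Y'\|_4^2+\|\nabla Y\|_2+\|\nabla Y'\|_2\big)\|w\|_2+\|\nabla w\|_2.
\]
Now \eqref{eq:lip} follows from \eqref{eq:onestep} and \eqref{eq:hom}.

Suppose that $\E X=\E X'$. Then $|\E w(t)|\lesssim\e\|w(0)\|_2$ by \eqref{eq:lip}, and $\|w(t)\|_2\ge\frac12\|w(1)\|_2$ by \eqref{eq:hom}. Lemma \ref{lem:gap} and \eqref{eq:hom} therefore give
\[
(1+\mu/32)\|w(1)\|_2^2\le(1+o(1))\|w(0)\|_2^2.
\]
This proves \eqref{eq:contract} when the means agree. In general, compare both solutions with the one started from $X'-\E X'+\E X\in\K$.
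\end{proof}

\section{The Hopf bifurcation}\label{sec:hopf}
\subsection{A strategy}
We first prescribe the history of the mean and study the response of the fluctuations. Let $\mathbf m=(m_n)_{n\le0}$ satisfy $|m_n|\le R$, and let $n_0<0$ be an integer. The \emph{pinned solution} starts from $Y(n_0)=m_{n_0}$ and solves \eqref{eq:Y} on each interval $I_n=[n,n+1)$ with $n_0\le n\le0$. At the integers it jumps according to
\[
Y(n)=Y(n-)-\E Y(n-)+m_n.
\]
The jumps are deterministic and bounded. By Corollary \ref{cor:K}, each $Y(n)$ belongs to $\K$ after a shift of time. Put
\[
\mathcal R_{n_0}(\lambda,\mathbf m)=P(Y(0))-f(m_0).
\]

By \eqref{eq:contract}, $Y(0)-m_0$ converges in $L^2(\Omega)$, as $n_0\to-\infty$, to a field $\mathbf y(\mathbf m)$ which satisfies
\begin{equation}\label{eq:memory}
\|\mathbf y(\mathbf m)-\mathbf y(\mathbf m')\|_2\lesssim\sum_{n<0}\gamma^{|n|}|m_n-m_n'|.
\end{equation}
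The bounds on $Y(0-)$ from Section \ref{sec:sol} depend only on the noise, so they pass to the limit. Hence $m_0+\mathbf y(\mathbf m)\in\K$, and $\mathcal R_{n_0}$ converges to $\mathcal R=P(m_0+\mathbf y(\mathbf m))-f(m_0)$. The phase symmetry gives $\mathcal R_{n_0}(\lambda,e^{i\alpha}\mathbf m)=e^{i\alpha}\mathcal R_{n_0}(\lambda,\mathbf m)$.

We will show that $\mathcal R$ is small together with three derivatives. We then look for the histories that require no jumps.

\subsection{$L^p$ estimates by the Clark-Ocone formula}
Let $\lambda$ and the $m_n$ be affine functions of a real parameter $\sigma$, with slopes of modulus at most $1$. For the pinned solution, put $w_k=\partial_\sigma^kY$ and $\V_k=\partial_\sigma^k\V$. Before time $n_0$ we set $Y=m_{n_0}$ and $\V=0$. On each $I_n$,
\begin{equation}\label{eq:wk}
\partial_tw_k=a\Delta w_k+\V w_k+F_k.
\end{equation}
Up to complex conjugation, the terms have the following form. The source $F_k$ is a sum of terms $\e\Pi$ and $\e u\Pi$, where $\Pi$ is a polynomial in $w_1,\dots,w_{k-1}$. The coefficients of $\V_k$ are sums of terms $\e\Pi$ and multiples of $\e uw_k$. By \eqref{eq:cdi}, for $n>n_0$ and $t\in[n-\frac12,n+1)$,
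\begin{equation}\label{eq:coeff}
\|\e^{1/2}u(t)\|_{-\kappa,x}\lesssim K_{n-1}(x)^4,\qquad\|\V(t)\|_{-\kappa,x}\lesssim K_{n-1}(x)^8.
\end{equation}
On $I_{n_0}$ these two norms have bounded moments of all orders, by Lemma \ref{lem:local}.

The derivatives do exist. For fixed $n_0$, the difference quotients of $Y$ solve an equation of the form \eqref{eq:wk} with the averaged operator. Proposition \ref{prop:lin}-(i) and Lemma \ref{lem:local}-(ii) bound them in $L^p(\Omega;C^1_{\rm loc})$ for every $p$, one interval at a time, as in STEP 1 below. The same argument applies to differences of difference quotients, and to all higher orders. So $Y$ is smooth in $\sigma$ with values in these spaces, with bounds that may depend on $n_0$. The point is to remove this dependence.

\begin{proposition}\label{prop:Lp}
Let $1\le k\le4$ and $p<\infty$. If $\e$ is small in terms of $p$, then
\[
\big\|\sup_{t\in I_n}[w_k(t)]_o\big\|_p\lesssim1
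\]
uniformly in $n_0\le n\le0$ and in $\mathbf m$.
\end{proposition}
\begin{proof}
We use induction on $k$. Thus $w_1,\dots,w_{k-1}$ have bounded moments of any fixed order that we need. Put $\beta=\beta_0/4$, and assume $p\ge8$ and $p\beta>1$. Let $N=\max_n\|w_k(n)\|_p$, which is finite.

\emph{STEP 1.} We claim that
\begin{equation}\label{eq:smooth}
\big\|H\sup_{I_n}[w_k]_o\big\|_p\lesssim1+N
\end{equation}
whenever $H$ is a product of boundedly many factors $K_s(o)$ with $s\ge n-1$. It is essential that the exponent $p$ is the same on both sides.

Let $n>n_0$, and let $b$ be the jump of $w_k$ at time $n$. Below, $H'$ denotes random variables with bounded moments of sufficiently high order. We use Proposition \ref{prop:lin}-(i) with weight exponent $2$, together with $K_s(x)\le e^{|x|}K_s(o)$. This gives
\[
\sup_{I_{n-1}}|w_k|_2\lesssim K_{n-1}(o)\,|w_k(n-1)|_1+H'.
\]
The variable $|w_k(n-1)|_1$ is $\F_{n-1}$-measurable. Its $L^p(\Omega)$ norm is $O(N)$, because $e^{-2|x|}$ is integrable. In particular, $|b|\le1+|\E w_k(n-)|\lesssim1+N$.

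The function $w_k-b\mathbf 1_{t\ge n}$ is continuous on $[n-1,n+1)$. It solves \eqref{eq:wk} with the additional source $\mathbf 1_{t\ge n}\V b$. Apply Proposition \ref{prop:lin}-(i) on $I_n$ with weight exponent $3$. Then apply Lemma \ref{lem:local}-(ii) with $r=cK_{n-1}(o)^{-5}$, which is allowed by \eqref{eq:coeff}. We obtain
\[
\sup_{I_n}[w_k]_o\lesssim K_{n-1}(o)^{11}K_n(o)\,|w_k(n-1)|_1+H'(1+|b|).
\]
This proves \eqref{eq:smooth}, since $H$, $K_{n-1}$ and $K_n$ are jointly independent of $\F_{n-1}$. For $n=n_0$ the initial value is a bounded constant, and the same two estimates apply directly.

\emph{STEP 2.} Fix an integer $n\in(n_0,0]$ and a real $\psi\in C_c^\infty(B(o,1))$. Put $W=\langle w_k(n),\psi\rangle$. We estimate the conditional expectation of its Malliavin derivative.

For $s<n$ and $\phi\in L^2(\HH)$, let $v_0,\dots,v_k$ solve
\[
\partial_tv_i=a\Delta v_i+\V v_i+\sum_{l=1}^i\binom il\V_lv_{i-l},\qquad v_0(s)=\phi,\quad v_i(s)=0\ \ (i\ge1).
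\]
Shifting $\xi$ by $h\in C_c^\infty$ adds the force $h$ to the equation for $u$, and leaves the jumps unchanged. The argument with difference quotients applies to this perturbation too. By Duhamel's formula, the derivative of $W$ in the direction $h$ is $\int D_sW(h(s))\,ds$, where
\[
D_sW(\phi)=\langle v_k(n),\psi\rangle.
\]
For fixed $n_0$ we have $\E\int\|D_sW\|^2ds<\infty$. This follows from Proposition \ref{prop:lin}-(i) and \eqref{eq:sup} on finitely many intervals, and from \eqref{eq:mckean} before time $n_0$. Hence $W\in\mathbb D^{1,2}$, with Malliavin derivative $D_sW$.

For $\lfloor s\rfloor\le j<n$, put $s_j=\max\{s,j\}$ and $J_j=[s_j,j+1]$, and define
\[
A_{i,j}=\mathcal E_{i\beta}(v_i;J_j),\qquad
X_{l,j}=\sup_{x\in\net}\Big(e^{-\beta|x|}K_{s_j}(x)\sup_{I_j}\|\V_l\|_{-\kappa,x}\Big).
\]
By \eqref{eq:dual1}, $\mathcal S_{i\beta}(\V_lv_{i-l};J_j)\lesssim X_{l,j}A_{i-l,j}$. Write $\|\cdot\|_{q|s}=\E[|\cdot|^q\,|\,\F_s]^{1/q}$.

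Decompose $v_i$ according to the interval $J_j$ on which the source acts. We use Proposition \ref{prop:lin}-(i) on that interval, and Proposition \ref{prop:lin}-(ii) with Jensen's inequality on the later ones. For $q\in[1,2]$ and $i\ge1$, this gives
\[
\|A_{0,j'}\|_{2|s}\lesssim\gamma^{j'-s}\|\phi\|_{L^2},\qquad
\|A_{i,j'}\|_{q|s}\lesssim\sum_{j\le j'}\gamma^{j'-j}\sum_{l=1}^i\|X_{l,j}A_{i-l,j}\|_{q|s}.
\]
Put $\mathcal X=1+\sum_{l<k}\sum_j\|X_{l,j}\|_{8|s}$ and $1/q_i=1/2+i/8$. H\"older's inequality and induction on $i$ give $\|A_{i,j}\|_{q_i|s}\lesssim\gamma^{j-s}\mathcal X^i\|\phi\|_{L^2}$ for $i<k$. For $i=k$ we take $q=1$, and use the Cauchy-Schwarz inequality on the term $l=k$. Taking the supremum over a countable dense set of $\phi$, we find
\begin{equation}\label{eq:malliavin}
\big\|\E[D_sW\,|\,\F_s]\big\|_{L^2(\HH)}\lesssim\gamma^{n-s}\|\psi\|_{L^2}\Big(\mathcal X^k+\sum_j\|X_{k,j}\|_{2|s}\Big).
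\end{equation}

\emph{STEP 3.} The field $w_k$ enters $\V_k$ only through $\e uw_k$. Hence \eqref{eq:sup}, \eqref{eq:coeff} and \eqref{eq:smooth} give
\[
\|X_{k,j}\|_p\lesssim1+\e^{1/2}N,\qquad\|X_{l,j}\|_{kp}\lesssim1\quad(l<k).
\]
The Clark-Ocone formula \cite[Section 1.3]{Nua06} represents $W-\E W$ as the It\^o integral of $\E[D_sW\,|\,\F_s]$. By \eqref{eq:malliavin} and the Burkholder-Davis-Gundy and Minkowski inequalities,
\begin{align*}
\|W-\E W\|_p&\lesssim\|\psi\|_{L^2}(1+\e^{1/2}N)\Big(\int_0^\infty\gamma^{2\tau}(1+\tau)^8\,d\tau\Big)^{1/2}\\
&\lesssim\|\psi\|_{L^2}(1+\e^{1/2}N).
\end{align*}
Let $\psi$ be a probability density on $B(o,\delta)$ with $\|\psi\|_{L^2}\lesssim\delta^{-1}$. Then $|\E W|=|\partial_\sigma^km_n|\le1$ and $|w_k(n,o)-W|\le\delta[w_k(n)]_o$. By \eqref{eq:smooth},
\[
N\le1+C\delta(1+N)+C\delta^{-1}(1+\e^{1/2}N).
\]
We choose first $\delta$ and then $\e$ small, and obtain $N\lesssim1$. The proposition follows from \eqref{eq:smooth}.
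\end{proof}

For a sequence $\mathbf e=(e_n)_{n\le0}$, put $\|\mathbf e\|_*=\sup_n\gamma^{|n|/24}|e_n|$.

\begin{corollary}\label{cor:Q}
On the set where $\rho>0$, $\|\mathbf e\|_*\le1$ and $\rho^{1/2}\sup_n|e_n|\le R$, define
\[
\mathcal Q(\lambda,\rho,\mathbf e)=\rho^{-1/2}\mathcal R(\lambda,\rho^{1/2}\mathbf e).
\]
Then $\mathcal Q=O(\e^\theta)$, and $\mathcal Q$ is Lipschitz in $(\lambda,\rho,\mathbf e)$ with constant $O(\e^\theta)$.
\end{corollary}
\begin{proof}
It suffices to prove this for $\mathcal R_{n_0}$, uniformly in $n_0$. We drop the index.

Each term of $\partial_\sigma^k\Psi(Y)$, $1\le k\le4$, is a polynomial $\Pi$ in the $w_j$ times one of $1$, $u$, $\bar u$, $u^{:1,1:}$, $u^{:2,0:}$. By \eqref{eq:dual2}, its mean is at most a constant times $(1+\|Y\|_4^2+\|\nabla Y\|_2)\|[\Pi]_o\|_4$. By \eqref{eq:onestep}, Proposition \ref{prop:Lp} and polarization, all partial derivatives of $\mathcal R$ of orders $1$ to $4$ are bounded.

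We also have $|\mathcal R|\lesssim\e^{1/2}$ by \eqref{eq:onestep}, and $|\nabla_{m_n}\mathcal R|\lesssim\gamma^{|n|}$ by Proposition \ref{prop:contract}. Consider a partial derivative of order at most $3$ which involves $m_n$. We apply the Landau-Kolmogorov interpolation inequality, in the at most three complex variables concerned, to $\mathcal R$ and to $\nabla_{m_n}\mathcal R$. This bounds the derivative by
\[
C\min\{\e^{1/8},\gamma^{|n|/3}\}\le C\e^\theta\gamma^{|n|/6}.
\]
Let $\mathrm d$ denote the differential in $\mathbf m$. Summing over the indices, we see that $\mathrm d\mathcal R$, $\mathrm d^2\mathcal R$, $\mathrm d^3\mathcal R$ and $\nabla_\lambda\mathrm d\mathcal R$ are $O(\e^\theta)$ as multilinear forms for $\|\cdot\|_*$.

Since $\mathcal R$ is odd in $\mathbf m$, both $\mathcal R$ and $\mathrm d^2\mathcal R$ vanish at $\mathbf m=0$. The claims now follow from the formulas
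\[
\mathcal Q=\int_0^1\mathrm d\mathcal R(\tau\rho^{1/2}\mathbf e)\,\mathbf e\,d\tau,\qquad
\partial_\rho\mathcal Q=\int_0^1\frac{\tau}{2\rho^{1/2}}\,\mathrm d^2\mathcal R(\tau\rho^{1/2}\mathbf e)(\mathbf e,\mathbf e)\,d\tau.
\]
To compare two points without leaving the domain, we vary $\mathbf e$ at the smaller value of $\rho$.
\end{proof}

\subsection{The reduced dynamics}
The following construction is a version of the Lyapunov-Perron method \cite{Hen81}.

\begin{proposition}\label{prop:manifold}
There is a function $g(\lambda,\rho)$, defined for $0\le\rho\le R^2$, such that $g-(\lambda-\nu\rho)$ and its Lipschitz constant are $O(\e^\theta)$. There are also a homeomorphism $T$ of the disc $\{|m|\le R\}$ and fields $\bY_m\in\K$ with the following properties.
\begin{enumerate}[(i)]
\item $\E\bY_m=m$, $G_\alpha\bY_m=\bY_{e^{i\alpha}m}$, and $\|\bY_m-\bY_{m'}\|_2\lesssim|m-m'|$.
\item For $|m|\le R/2$, we have $Tm=m(1+\e g(\lambda,|m|^2))$ and $\Phi_1\bY_m=\bY_{Tm}$.
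\item For every $X\in\mathcal H$ there is $\tilde m$ such that $\|\Phi_nX-\bY_{T^n\tilde m}\|_2\le C_{X,\e}\,e^{-cn}$, where $c>0$ is independent of $X$ and $\e$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{STEP 1.} Let $\mathfrak G$ be the set of functions $g$ for which $g-(\lambda-\nu\rho)$ is bounded by $1$ and is $1$-Lipschitz. It is complete in the supremum norm. Take a Lipschitz function $\chi$ equal to $1$ on $[0,R^2/4]$ and to $0$ on $[R^2,\infty)$. For $g\in\mathfrak G$, put
\[
Tm=m\big(1+\e\chi(|m|^2)g(\lambda,|m|^2)\big).
\]
Both $T$ and the map that it induces on $|m|^2$ differ from the identity by maps with Lipschitz constant $O(\e)$. So $T$ is a homeomorphism of the disc. Moreover $T^{-1}m=m\,q(|m|^2)$, where $q-1$ and its Lipschitz constants in $\rho$, $\lambda$ and $g$ are $O(\e)$.

For $n\le0$, put $e_n=\rho^{-1/2}T^n(\rho^{1/2})$. This is a product of $|n|$ values of $q$. Hence $|e_n|\le e^{C\e|n|}$, and the Lipschitz constants of $e_n$ in $\rho$, $\lambda$ and $g$ are $O(e^{C\e|n|})$. For small $\e$, we conclude that $\|\mathbf e\|_*\le1$ and that $\mathbf e$ has bounded Lipschitz constants for $\|\cdot\|_*$.

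By Corollary \ref{cor:Q}, the map
\[
g\mapsto\lambda-\nu\rho+\mathcal Q(\lambda,\rho,\mathbf e),
\]
with values extended continuously to $\rho=0$, is a contraction of $\mathfrak G$. Let $g$ be its fixed point, and put
\[
\bY_m=m+\mathbf y\big((T^nm)_{n\le0}\big).
\]
Then (i) follows from the phase symmetry and \eqref{eq:memory}. For $|m|\le R/2$, the fixed point equation says that $m+\e P(\bY_m)=Tm$. So the pinned solution needs no jump at time $1$ to reach the mean $Tm$. This proves (ii).

\emph{STEP 2.} Let $X\in\mathcal H$, $m_n=\E\Phi_nX$ and $\delta_n=\|\Phi_nX-\bY_{m_n}\|_2$. For large $n$, Corollary \ref{cor:K} and Proposition \ref{prop:contract} give
\[
|m_{n+1}-Tm_n|\lesssim\e\delta_n,\qquad\delta_{n+1}\le\gamma\delta_n+C|m_{n+1}-Tm_n|\le(\gamma+C\e)\delta_n.
\]
The Lipschitz constants of $T$ and $T^{-1}$ are at most $1+C\e$. Therefore $T^{-n}m_n$ converges to a limit $\tilde m$, and $|m_n-T^n\tilde m|\le C_{X,\e}\,e^{-cn}$. This proves (iii).
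\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{STEP 1.} We analyze $T$. For $\rho=|m|^2\le R^2/4$,
\[
|Tm|^2=\rho\big(1+2\e\Gamma(\lambda,\rho)\big),\qquad\Gamma=\Re g+\tfrac\e2|g|^2.
\]
The function $\Gamma-(\Re\lambda-\rho\Re\nu)$ and its Lipschitz constant are $O(\e^\theta)$. So, for fixed $\Im\lambda$, the function $\Gamma(\lambda,0)$ has exactly one zero $\Re\lambda=\lambda_c$. It satisfies $\lambda_c=O(\e^\theta)$, and
\begin{equation}\label{eq:Gamma}
\Gamma(\lambda,\rho)=(1+O(\e^\theta))(\Re\lambda-\lambda_c)-(1+O(\e^\theta))\rho\Re\nu.
\end{equation}
The map $\rho\mapsto\rho(1+2\e\Gamma)$ is increasing and preserves $[0,R^2/4]$.

If $\Re\lambda\le\lambda_c$, all its orbits in this interval tend to $0$. If $\Re\lambda>\lambda_c$, then $\Gamma(\lambda,\cdot)$ has exactly one zero $\rho_*>0$. Its difference quotients are at most $-\frac12\Re\nu$, so every nonzero orbit converges to $\rho_*$ exponentially fast. In this case we define $X_*=\bY_{\sqrt{\rho_*}}$, and we define $\omega=O(\e)$ by $e^{i\omega}=1+\e g(\lambda,\rho_*)$. The formulas for $|\E X_*|^2$ and $\omega$ follow. Since $g$ is Lipschitz, $e^{-i\omega n}T^nm$ also converges exponentially fast when $0<|m|\le R/2$.

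The orbit $T^n\tilde m$ in Proposition \ref{prop:manifold}-(iii) eventually lies in $\{|m|\le R/2\}$. With $X_\circ=\bY_0$, we have thus proved the convergence in (i) and the dichotomy in (ii) along integer times.

\emph{STEP 2.} We pass to continuous time. The field $\Phi_tX_\circ$ is fixed by $\Phi_1$ and has mean zero. So it equals $X_\circ$, by Proposition \ref{prop:manifold}-(iii).

Next, $\Phi_n\Phi_tX_*=G_{\omega n}\Phi_tX_*$. The distance from this sequence to the compact set $\{X_\circ\}\cup\{G_\alpha X_*\}_\alpha$ is constant in $n$, and it tends to $0$ by STEP 1. Hence $\Phi_tX_*$ belongs to that set. By \eqref{eq:lip},
\[
|\E\Phi_tX_*-\sqrt{\rho_*}|\lesssim\e\|X_*-X_\circ\|_2\lesssim\e\sqrt{\rho_*},\qquad0\le t\le1.
\]
Thus $\Phi_tX_*=G_{\alpha(t)}X_*$, where $\alpha$ is continuous, additive and $O(\e)$ on $[0,1]$. This forces $\alpha(t)=\omega t$. Convergence at non-integer times now follows from \eqref{eq:lip}.

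\emph{STEP 3.} Let $X=z$ with $0<|z|\le\Lambda$. We compare it with the solution started from $0$, whose mean vanishes by symmetry. Let $d_n$ be the $L^2(\Omega)$ distance between the centered parts of the two solutions at time $n$. Then $d_0=0$, and Proposition \ref{prop:contract} gives
\[
d_{n+1}\le\gamma d_n+2|m(n)|,\qquad\sup_{t\in[n,n+1]}|m(t)-m(n)|\lesssim\e(|m(n)|+d_n).
\]
By induction, $d_n\le\frac4{1-\gamma}|m(n)|$, and $m(t)=(1+O(\e))m(n)$ on $[n,n+1]$. In particular $|m(n)|\ge|z|e^{-C\e n}$. So the point $\tilde m$ of Proposition \ref{prop:manifold}-(iii) is not zero, and $m(n)/T^n\tilde m\to1$. This completes the proof of (ii).

Finally, put $\tilde\rho_n=|T^n\tilde m|^2$. If $\Re\lambda<\lambda_c$, then $\tilde\rho_{n+1}/\tilde\rho_n\to1+2\e\Gamma(\lambda,0)$. If $\Re\lambda=\lambda_c$, then \eqref{eq:Gamma} gives
\[
\tilde\rho_{n+1}^{-1}-\tilde\rho_n^{-1}=(1+O(\e^\theta))\,2\e\Re\nu
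\]
for large $n$. These two facts and \eqref{eq:Gamma} prove (iii).
\end{proof}

\appendix
\section{Local estimates}\label{sec:app}
\subsection{Besov spaces}
\begin{lemma}\label{lem:besov}
Let $h$ be a distribution, and put $N=\|h\|_{-\kappa,x}$.
\begin{enumerate}[(i)]
\item We have $\|hf\|_{-\kappa,x}\lesssim N\|f\|_{C^{1/2}(B(x,2))}$ and $\|f\|_{-\kappa,x}\lesssim\|f\|_{L^\infty(B(x,2))}$.
\item For $r\in(0,1]$, we can write $h=h_0+\div h_1$ on $B(x,1)$, with $|h_0|\lesssim r^{-\kappa}N$ and $|h_1|\lesssim r^{1-\kappa}N$.
\item For $f$ supported in $B(x,1)$ and $\eta>0$,
\begin{align}
|\langle h,f\rangle|&\lesssim N\big(\|f\|_{L^1}+\|\nabla f\|_{L^1}\big),\label{eq:dual1}\\
|\langle h,f\rangle|&\lesssim(1+N)^{4/3}\|f\|_{L^1}+\|\nabla f\|_{L^1},\label{eq:dual2}\\
|\langle h,|f|^2\rangle|+|\langle h,f^2\rangle|&\le\eta\|\nabla f\|_{L^2}^2+C_\eta(1+N)^{8/7}\|f\|_{L^2}^2.\label{eq:dual3}
\end{align}
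\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the usual product estimate \cite[Chapter 2]{BCD11}. For (ii), split $h$ in the chart at frequency $1/r$, and write the high-frequency part as a divergence. The three bounds in (iii) follow from (ii) with $r=1$, $r=(1+N)^{-4/3}$ and $r=(1+N)^{-4/7}$, respectively.
\end{proof}

\subsection{Parabolic regularity}
Since $\Re a>0$, the operator $\partial_t-a\Delta$ is a strongly parabolic real system. The following classical estimates come from the Gaussian bounds on its fundamental solution and from maximal regularity; see \cite{Eid69,LSU68}. They hold on a unit cylinder in two space dimensions, uniformly over a bounded family of smooth, uniformly elliptic metrics.

Suppose that $U$ vanishes near the parabolic boundary and that $(\partial_t-a\Delta)U=F_0+\div F_1$. Let $2<q<\infty$, $1/q_0=1/q+1/2$ and $1/q_1=1/q+1/4$. With space-time norms taken up to any given final time,
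\begin{align}
\|U\|_{L^q}&\lesssim\|F_0\|_{L^{q_0}}+\|F_1\|_{L^{q_1}},\label{eq:par1}\\
\|\nabla U\|_{L^q}&\lesssim\|F_0\|_{L^{q_1}}+\|F_1\|_{L^q},\label{eq:par2}\\
\|U\|_{L^\infty_tC^{1/2}}&\lesssim\|F_0\|_{L^3}+\|F_1\|_{L^{12}}.\label{eq:par3}
\end{align}
For general $U$, with the left-hand side taken on a smaller cylinder,
\begin{equation}\label{eq:par4}
\|U\|_{L^\infty_t\mathcal C^{2-\kappa}}\lesssim\|(\partial_t-a\Delta)U\|_{L^\infty_t\mathcal C^{-\kappa}}+\|U\|_{L^\infty}.
\end{equation}

\end{document}
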